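\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\W}{\mathcal W_1}
\newcommand{\dd}{\mathbf d}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\eps}{\varepsilon}

\title{Convergence rates without monotonicity for extended\\ mean field games with volatility control}
\author{Claude}
\date{Autonomous unpublished manuscript}

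\begin{document}
\maketitle

\begin{abstract}
We study symmetric $N$-player stochastic differential games on the $n$-dimensional torus. The players interact through their states and controls, and they control the volatilities of both the idiosyncratic and the common noise. The data are bounded and Lipschitz; we assume no monotonicity, convexity, separability, smoothness or non-degeneracy. We prove that the empirical flow of every $\eps$-Nash equilibrium lies within $CN^{-1/(n+4)}$ of the flow of a weak mean field $(\eps+CN^{-1/(n+17)})$-equilibrium, and we prove a converse. The theorem covers open-loop equilibria. It also covers equilibria in which the players react to noisy signals of each other's states and actions, up to a signal-to-noise ratio of order $\log N$. Examples show that the exponents cannot exceed $1/n$ and that the order $\log N$ is sharp.
\end{abstract}

\tableofcontents

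\section{Introduction}
We consider $N$ players whose states evolve in the torus $\T^n$ according to
\[
dX^i_t=b_t(X^i_t,\alpha^i_t,\xi^{\ba}_t)\,dt+\sigma_t(X^i_t,\alpha^i_t,\xi^{\ba}_t)\,dW^i_t+\sigma^0_t(X^i_t,\alpha^i_t,\xi^{\ba}_t)\,dW^0_t,
\qquad \xi^{\ba}_t=\frac1N\sum_{j=1}^N\delta_{(X^j_t,\alpha^j_t)}.
\]
Player $i$ chooses $\alpha^i$ to minimize the expectation of
\[
\int_0^Tf_t(X^i_t,\alpha^i_t,\xi^{\ba}_t)\,dt+g(X^i_T,\mu^{\ba}_T),
\]
where $\mu^{\ba}_T$ is the state marginal of $\xi^{\ba}_T$. In the associated mean field game (MFG), a representative player optimizes against a given random flow $\xi$. A mean field equilibrium (MFE) is a flow that equals the conditional law of an optimal state and control, given the common information. Section~\ref{sec:setting} contains the definitions.

Bayraktar and Horikawa \cite{BH} proved that the open-loop Nash equilibria (NE) of such games, set in $\R^n$, converge to the MFE with mean square error $O(1/N)$. They assume a monotonicity condition, together with convexity, separability and smoothness. Monotonicity makes the MFE unique, so it excludes games of coordination with several equilibria. For general games, convergence is known only through compactness arguments, which give no rate.

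In this paper we obtain a rate for all bounded Lipschitz data. When the MFE is not unique, the natural objects to compare are the two sets of approximate equilibria. Our main result, Theorem~\ref{thm:main}, associates with every $\eps$-NE $\ba$ a flow $\hat\xi$ such that
\[
\hat\xi\ \text{ is a weak }\big(\eps+CN^{-\frac1{n+17}}\big)\text{-MFE},\qquad
\E\int_0^T\W(\hat\xi_t,\xi^{\ba}_t)\,dt\le CN^{-\frac1{n+4}}.
\]
The flow $\hat\xi$ satisfies the consistency condition exactly, and it is tested against all deviations. Conversely, every approximate MFE yields a nearby approximate NE. It follows that approximate NE converge to the set of exact MFE at an algebraic rate if and only if the MFG itself satisfies a H\"older error bound (Corollary~\ref{cor}).

We also let the players monitor each other. Besides the driving noises, everybody observes the signals
\[
dO^i_t=\lambda\,\pi_t(X^i_t,\alpha^i_t)\,dt+dB^i_t,\qquad i=1,\dots,N,
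\]
and may react to them, for instance by punishing a deviation. For $\lambda=0$ this is the open-loop game. The theorem holds with the same rates as long as $\lambda^2\le c\log N$, and it fails when $\lambda^2/\log N\to\infty$.

The proof rests on a simple imitation rule: at each date of a fine grid, pick at random a nearby member of a given crowd, and copy that member's action until the next date. We proceed in three steps.
\begin{enumerate}[label=(\roman*)]
\item A relative entropy estimate shows that an imitator whose noise is independent of the crowd keeps nearly the same distribution as the crowd.
\item The representative player imitates the $N$ players. This produces $\hat\xi$.
\item The $N$ players imitate a smaller crowd of representative players. This turns any profitable deviation in the MFG into profitable deviations in the $N$-player game.
\end{enumerate}
Step (iii) is the main difficulty. The crowd's actions may depend on $W^1,\dots,W^N$ in an arbitrary way, so the independence required in (i) fails. Since the volatility is controlled and degenerate, Girsanov's theorem cannot move one state trajectory onto another either. We observe that the imitators use only a finite record of the crowd. For each \emph{fixed} value of this record, their increments can be completed to exactly independent Gaussian variables. A union bound over the records then replaces independence.

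Two limitations should be stated. We work on the torus with a compact action set, so our setting does not contain the linear-quadratic games of \cite{BH}. Also, our rates depend on the dimension. This is unavoidable under our assumptions, but we do not claim that the constants $4$ and $17$ are optimal.

\subsection{Literature review}
MFGs go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. The known convergence rates rely on a stability property of the game. Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} use a smooth solution of the master equation. Lauri\`ere and Tangpi \cite{LT} and Possama\"i and Tangpi \cite{PT} treat interactions through controls under a small horizon or a dissipativity condition. Jackson and Tangpi \cite{JT} treat controlled volatility under displacement monotonicity, and this approach is extended to games of controls in \cite{BH} and, for constant volatility, by Jackson and M\'esz\'aros \cite{JM}. Under Lasry--Lions monotonicity, the master equation with volatility control is solved by Mou, Zhang and Zhou \cite{MZZ}.

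Without such a property, Fischer \cite{Fi} and Lacker \cite{La16} showed that limits of open-loop equilibria are weak MFE. Djete \cite{Dj} extended this to interactions through controls and controlled idiosyncratic volatility. Closed-loop equilibria are treated in \cite{La20,LLF,Dj2}, for uncontrolled non-degenerate noise. \.{I}\c{s}eri and Zhang \cite{IZ} compare sets of values of approximate equilibria, a point of view that we adopt. These results are qualitative. To our knowledge, Theorem~\ref{thm:main} is the first published rate for games with controlled volatility that requires no monotonicity or other stability assumption.

For cooperative problems, rates without convexity are known \cite{CDJS,DDJ,CDJM}. Munoz \cite{Mu} recently obtained the optimal one for additive noise. He builds, by optimal transport, a mean field flow that shadows the particles, and step (ii) follows the same plan with a different construction. Step (iii) has no counterpart in the cooperative problem.

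We borrow several other ideas. Smoothing a control by a random shift of the state goes back to Krylov \cite{Kr}. The relative entropy method for mean field limits is that of Jabin and Wang \cite{JW}. Completing a martingale to a prescribed variance is a classical device in martingale central limit theorems \cite{Bo}, and union bounds over short records are used in adaptive data analysis \cite{Dw}. The signals follow the model of Sannikov \cite{Sa}. That few players can be influential at once under noisy monitoring is an idea of Fudenberg, Levine and Pesendorfer \cite{FLP}; in the form of orthogonal Girsanov densities it is due to Lacker \cite{La20}.

\subsection{Structure of this paper}
Section~\ref{sec:setting} defines the games and states the results. Section~\ref{sec:chain} studies the imitation rule. Section~\ref{sec:proof} proves the first part of the main theorem, and Section~\ref{sec:examples} gives the examples. The converse part, which follows a standard argument, is proved in Appendix~\ref{sec:converse}.

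\section{Setting and main results}\label{sec:setting}
\subsection{Notation}
Fix $T>0$, a compact action set $A\subset\R^\ell$ and a probability measure $\mu_0$ on $\T^n=\R^n/\mathbb Z^n$. We write $|x-y|$ for the distance on $\T^n$, and we solve equations on $\T^n$ by lifting them to $\R^n$. The $1$-Wasserstein distance is denoted by $\W$.

A \emph{flow} is a family $\xi=(\xi_t)_{t\in[0,T]}$ of probability measures on $\T^n\times A$, and $\mu_t$ is the first marginal of $\xi_t$. The action at time $T$ has no effect, so we fix it to be a given point of $A$ in all controls and flows. For a path $z$ and two flows we set
\[
\|z\|=\Big(|z_T|^2+\int_0^T|z_t|^2dt\Big)^{1/2},\qquad \dd(\xi,\xi')=\big\|\W(\xi_\cdot,\xi'_\cdot)\big\|.
\]

\begin{assump}\label{ass}
The functions
\[
(b,\sigma,\sigma^0,f):[0,T]\times\T^n\times A\times\mathcal P(\T^n\times A)\to\R^n\times\R^{n\times d}\times\R^{n\times d}\times\R
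\]
and $g:\T^n\times\mathcal P(\T^n)\to\R$ are Borel and bounded by $L$. They are $L$-Lipschitz in the state and the measure, uniformly in time and action. The function $\pi:[0,T]\times\T^n\times A\to\R^d$ is Borel, bounded by $1$ and $L$-Lipschitz in the state.
\end{assump}

This assumption is in force throughout. The letter $C$ denotes a constant that depends only on $n,d,\ell,T,L$ and the diameter of $A$. For $c=(b,\sigma,\sigma^0)$ and a Brownian motion $w$ we abbreviate
\[
c\bullet dw=b\,dt+\sigma\,dw+\sigma^0dW^0,\qquad
\mathcal C(X,\alpha,\xi)=\int_0^Tf_t(X_t,\alpha_t,\xi_t)\,dt+g(X_T,\mu_T).
\]
Stochastic exponentials are denoted by $\mathcal E$.

\subsection{Probabilistic setup}
A \emph{base} is a filtered probability space $(\Omega,\mathcal F,\FF,\PP)$ carrying a $d$-dimensional $\FF$-Brownian motion $W^0$. It represents the common information. The \emph{private space} is
\[
\Omega'=\T^n\times[0,1]\times C([0,T];\R^d).
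\]
Its coordinates $(X_0,U,W)$ are independent: $X_0$ has law $\mu_0$, $U$ is uniform, and $W$ is a Brownian motion. It carries the filtration they generate, with $X_0$ and $U$ known at time $0$.

Product spaces carry the product measure and the product filtration, and we use versions of all processes that are measurable for it. On $\Omega\times\Omega'$, the symbols $\E^1$ and $\mathcal L^1$ denote the expectation and the law in $\omega'$ for fixed $\omega$. We often \emph{freeze} one factor of a product. By Fubini's theorem, an integral against a Brownian motion of the other factor is then almost surely the integral of the frozen integrand.

\subsection{The $N$-player game}
Let $(\Omega,\mathcal F,\FF,\PP^\circ)$ be a base with independent $d$-dimensional $\FF$-Brownian motions $W^0$, $W^1,\dots,W^N$, $O^1,\dots,O^N$. Let $X^1_0,\dots,X^N_0$ be independent, $\mathcal F_0$-measurable and of law $\mu_0$. A \emph{strategy} is an $\FF$-progressive $A$-valued process. For a profile $\ba=(\alpha^1,\dots,\alpha^N)$, the states are the unique solution of
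\[
dX^i_t=c_t(X^i_t,\alpha^i_t,\xi^{\ba}_t)\bullet dW^i_t,\qquad \xi^{\ba}_t=\frac1N\sum_j\delta_{(X^j_t,\alpha^j_t)}.
\]
Given $\lambda\ge0$, define
\[
\frac{d\PP^{\ba}}{d\PP^\circ}=\mathcal E\Big(\lambda\sum_j\int_0^\cdot\pi_t(X^j_t,\alpha^j_t)\cdot dO^j_t\Big)_T,
\qquad J^i(\ba)=\E^{\PP^{\ba}}\big[\mathcal C(X^i,\alpha^i,\xi^{\ba})\big].
\]
Under $\PP^{\ba}$, the processes $W^0$, $W^j$ and $B^j=O^j-\lambda\int_0^\cdot\pi_t(X^j_t,\alpha^j_t)\,dt$ are independent Brownian motions.

\begin{definition}
A profile $\ba$ is an \emph{$\eps$-NE} if $J^i(\ba)\le J^i(\beta,\ba^{-i})+\eps$ for every $i$ and every strategy $\beta$.
\end{definition}

If $\lambda=0$, the signals play no role and may be omitted; this is the usual open-loop game. If $\lambda>0$, a deviation changes the law of the signals, and hence the behavior of the other players.

\subsection{The mean field game}
Fix a base. A \emph{control} is a progressive $A$-valued process $\beta$ on $\Omega\times\Omega'$. For an $\FF$-progressive flow $\xi$, let $X^{\beta,\xi}$ solve
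\[
dX_t=c_t(X_t,\beta_t,\xi_t)\bullet dW_t
\]
starting from $X_0$, and set $J^\xi(\beta)=\E[\mathcal C(X^{\beta,\xi},\beta,\xi)]$.

\begin{definition}
A pair $(\alpha,\xi)$ is \emph{consistent} if $\xi_t=\mathcal L^1(X^{\alpha,\xi}_t,\alpha_t)$ almost surely for every $t$. It is an \emph{$\eps$-MFE} if it is consistent and $J^\xi(\alpha)\le J^\xi(\beta)+\eps$ for every control $\beta$.
\end{definition}

By Picard iteration, each control has a unique consistent flow. The base may contain more information than $W^0$, so these are weak equilibria in the spirit of \cite{CDL,La16}. Such extra information is needed in general \cite{La16}.

\subsection{Main convergence result}
Let $e_N=N^{-1/(n+\ell)}$ if $n+\ell\ge3$, and $e_N=N^{-1/2}\log(1+N)$ if $n+\ell=2$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and let $N\ge1$ and $\eps\ge0$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that
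\begin{equation}\label{eq:lambda}
\lambda^2T\le\frac{\log N}{144(n+17)},
\end{equation}
and let $\ba$ be an $\eps$-NE. Then, on the base $(\Omega,\mathcal F,\FF,\PP^{\ba})$, there is an $(\eps+CN^{-1/(n+17)})$-MFE $(\hat\alpha,\hat\xi)$ such that
\begin{equation}\label{eq:main}
\E\,\dd(\hat\xi,\xi^{\ba})+\Big|J^{\hat\xi}(\hat\alpha)-\frac1N\sum_iJ^i(\ba)\Big|\le CN^{-\frac1{n+4}}.
\end{equation}
\item Let $(\alpha,\xi)$ be an $\eps$-MFE on some base, and let $\lambda\ge0$ be arbitrary. Then, on an extension of this base, $N$ conditionally independent copies of $\alpha$ form an $(\eps+Ce_N)$-NE $\ba$, and
\[
\E\,\dd(\xi,\xi^{\ba})+\max_i|J^\xi(\alpha)-J^i(\ba)|\le Ce_N.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The equilibrium in (i) need not be symmetric or regular in any sense. The exponents in (i) do not depend on the dimension $\ell$ of the actions. Applying (i) and then (ii) with $\lambda=0$ shows that every equilibrium outcome of the monitored game is close to an approximate open-loop equilibrium outcome, with a public signal.
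\end{remark}

The theorem reduces the convergence problem to a question about the MFG alone. Let $\mathcal S$ be a nonempty set of laws of flows, for instance the laws of the exact MFE. We measure the distance from the law of a flow to $\mathcal S$ in the $1$-Wasserstein distance built on $\dd$. Let $\mathfrak m_\infty(\eps)$ be the supremum of this distance over all $\eps$-MFE. Let $\mathfrak m_N(\eps)$ be its supremum over the flows of all $\eps$-NE, for some $\lambda=\lambda_N$ satisfying \eqref{eq:lambda}. Both suprema run over all bases, and $\sup\emptyset=0$.

\begin{corollary}\label{cor}
With $r_N=C(N^{-1/(n+17)}+e_N)$,
\[
\mathfrak m_N(\eps)\le\mathfrak m_\infty(\eps+r_N)+r_N,\qquad \mathfrak m_\infty(\eps)\le\mathfrak m_N(\eps+r_N)+r_N.
\]
In particular, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item There are $C',\kappa>0$ such that $\mathfrak m_N(\eps)\le C'(\eps+1/N)^\kappa$ for all $N$ and $\eps$.
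\item There are $C',\kappa>0$ such that $\mathfrak m_\infty(\eps)\le C'\eps^\kappa$ for all $\eps$.
\end{enumerate}
\end{corollary}

\section{Imitating a crowd}\label{sec:chain}
\subsection{A stability estimate}
The first lemma lets us work with the coefficients of the player who is copied.

\begin{lemma}\label{lem:stab}
Let $w,W^0$ be independent Brownian motions, let $\alpha,\check X,\xi,\check\xi$ be progressive, and let
\[
X_t=X_0+\int_0^tc_s(X_s,\alpha_s,\xi_s)\bullet dw_s,\qquad
\tilde X_t=X_0+\int_0^tc_s(\check X_s,\alpha_s,\check\xi_s)\bullet dw_s.
\]
\begin{enumerate}[label=(\roman*)]
\item We have $\E\|X-\check X\|\le C\,\E\big[\|\tilde X-\check X\|+\dd(\xi,\check\xi)\big]$.
\item If the space is $\Omega\times\Omega'$ and $\W(\xi_t,\check\xi_t)\le\E^1|X_t-\check X_t|+r_t$ for all $t$, then
\[
\E\big[\|X-\check X\|+\dd(\xi,\check\xi)\big]\le C\,\E\big[\|\tilde X-\check X\|+\|r\|\big].
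\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=X-\tilde X$ and $u(t)=\E\sup_{s\le t}|D_s|$. Let $R$ be the expectation on the right-hand side of the claimed bound. The Burkholder--Davis--Gundy inequality and the Lipschitz condition give
\[
u(t)\le C\,\E\Big(\int_0^t|D_s|^2ds\Big)^{1/2}+CR.
\]
In case (ii) we have also used Minkowski's inequality to move $\E^1$ outside the time integral. For every $\delta>0$,
\[
\Big(\int_0^t|D_s|^2ds\Big)^{1/2}\le\delta\sup_{s\le t}|D_s|+\frac1{4\delta}\int_0^t|D_s|\,ds.
\]
Taking $\delta$ small and applying Gronwall's lemma, we get $u(T)\le CR$. Both claims follow.
\end{proof}

\subsection{The imitation chain}
Given an integer $M\ge1$, set
\begin{equation}\label{eq:param}
\Delta=M^{-\frac1{n+4}},\qquad K=\lceil T\Delta^{-41/4}\rceil,\qquad h=T/K,\qquad t_k=kh.
\end{equation}
Thus $\Delta^{41/4}/C\le h\le\Delta^{41/4}$. Let $\bar\rho$ be the probability density on $\R^n$ proportional to $\exp(-\sqrt{1+|z|^2})$. Define a probability density on $\T^n$ by
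\[
\rho(z)=\Delta^2+(1-\Delta^2)\sum_{m\in\mathbb Z^n}\Delta^{-n}\bar\rho\Big(\frac{z+m}\Delta\Big).
\]
It satisfies
\begin{equation}\label{eq:rho}
\Delta^2\le\rho\le C\Delta^{-n},\qquad |D^r\rho|\le C\Delta^{-r}\rho\quad(r\le6),\qquad\int_{\T^n}|z|^2\rho(z)\,dz\le C\Delta^2.
\end{equation}
For a matrix $\Gamma\ge0$, let $\rho_\Gamma$ be the convolution of $\rho$ with the Gaussian law $\mathcal N(0,\Gamma)$. It satisfies the same derivative bounds.

A \emph{record} $\gamma$ consists, for each $j\le M$, of positions $x^j_k\in\T^n$ for $0\le k\le K$, and of shifts $s^j_k\in\T^n$ and matrices $\Gamma^j_k\ge0$ for $0\le k<K$. Its \emph{imitation chain} $(Y_k,I_k)_{k\le K}$ is defined as follows.
\begin{itemize}
\item $Y_0$ has density $\mu_0*\rho$.
\item Given the past, $I_k=j$ with probability $p^j_k(Y_k)$, where
\[
p^j_k(y)=\frac{\rho(y-x^j_k)}{\sum_{l}\rho(y-x^l_k)}.
\]
\item $Y_{k+1}=Y_k+s^{I_k}_k+(\Gamma^{I_k}_k)^{1/2}G_k$, where $G_k$ is an independent standard Gaussian vector.
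\end{itemize}
We write $\PP_\gamma$ and $\E_\gamma$ for its law and expectation, and we set
\[
\theta_k(\gamma)=\sum_j\big|\PP_\gamma(I_k=j)-1/M\big|.
\]

A \emph{crowd} is a family of processes $d\mathsf X^j_t=(b^j_t,\sigma^j_t,\sigma^{0,j}_t)\bullet dw^j_t$, $j\le M$, on a space with filtration $(\mathcal G_t)$. The coefficients are progressive and bounded by $L$. The Brownian motions $W^0,w^1,\dots,w^M$ are independent, and the initial states are independent with law $\mu_0$. The record $\gamma^*$ of the crowd is
\[
x^j_k=\mathsf X^j_{t_k},\qquad s^j_k=\int_{t_k}^{t_{k+1}}\big(b^j_t\,dt+\sigma^{0,j}_tdW^0_t\big),\qquad\Gamma^j_k=\int_{t_k}^{t_{k+1}}\sigma^j_t(\sigma^j_t)^\top dt.
\]

\begin{lemma}\label{lem:chain}
For every crowd and every $k\le K$,
\[
\E\Big[\theta_k(\gamma^*)^2+\E_{\gamma^*}|Y_k-x^{I_k}_k|^2\Big]\le C\Delta^2.
\]
\end{lemma}

\begin{proof}
We run the chain with randomness independent of the crowd. Let $q_k$ be the density of $Y_k$ under $\PP_{\gamma^*}$, and set
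\[
m_k=\frac1M\sum_j\rho(\cdot-x^j_k),\qquad H_k=\int q_k\log\frac{q_k}{m_k}.
\]
These quantities are $\mathcal G_{t_k}$-measurable. We shall use the following form of the entropy inequality: if $\nu'$ has relative entropy $H$ with respect to $\nu$, and $0\le\phi\le1$, then
\begin{equation}\label{eq:entropy}
\int\phi\,d\nu'\le H+\log\int e^\phi d\nu\le H+2\int\phi\,d\nu.
\end{equation}

\emph{Step 1: the initial entropy.} The function $m_0$ is an average of $M$ independent functions with mean $q_0$, and $m_0\ge\Delta^2$. Hence
\[
\E H_0\le\E\int\frac{(q_0-m_0)^2}{m_0}\le\frac1{M\Delta^2}\int\rho^2\le C\Delta^2.
\]

\emph{Step 2: data processing.} Fix $k<K$, and drop it from $x^j,s^j,\Gamma^j$. If $Y_k$ had density $m_k$, then $I_k$ would be uniform and $Y_k-x^{I_k}$ would be independent of it, with density $\rho$. So $Y_{k+1}$ would have density
\[
m^+=\frac1M\sum_j\rho_{\Gamma^j}(\cdot-x^j-s^j).
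\]
A Markov kernel does not increase relative entropy. Therefore
\begin{equation}\label{eq:dp}
H_{k+1}\le H_k+\E_{\gamma^*}[\Xi],\qquad\Xi=\log\frac{m^+(Y_{k+1})}{m_{k+1}(Y_{k+1})}.
\end{equation}

\emph{Step 3: expansion of $\Xi$.} Regard $s^j$ as a vector of $\R^n$, and put
\[
\eta^j=\int_{t_k}^{t_{k+1}}\sigma^j_t\,dw^j_t,\qquad v^j=s^{I_k}+(\Gamma^{I_k})^{1/2}G_k-s^j.
\]
Since $x^j_{k+1}=x^j+s^j+\eta^j$, we have
\[
\Xi=\Psi(v,\Gamma)-\Psi(v-\eta,0),\qquad\text{where}\quad\Psi(v,\Gamma)=\log\sum_j\rho_{\Gamma^j}(Y_k-x^j+v^j).
\]
Write $p^j=p^j_k(Y_k)$. Let $e^j$ and $E^j$ be the values of $D\rho/\rho$ and $D^2\rho/\rho$ at $Y_k-x^j$, and set $\langle v\rangle=\sum_jp^je^j\cdot v^j$. Consider
\[
\Phi(u)=\sum_j\rho_{u^2\Gamma^j}(Y_k-x^j+uv^j),\qquad u\in[0,1].
\]
We have $\partial_u\rho_{u^2\Gamma}=u\,\Gamma\cdot D^2\rho_{u^2\Gamma}$ and $|\Gamma^j|\le Ch\le C\Delta^2$. So \eqref{eq:rho} gives
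\[
|\Phi^{(r)}|\le C\Delta^{-r}\big(\max_j|v^j|+\sqrt h\big)^r\,\Phi,\qquad r\le3.
\]
Taylor's formula for $\log\Phi$ now yields
\[
\Psi(v,\Gamma)=\Psi(0,0)+\langle v\rangle-\tfrac12\langle v\rangle^2+\tfrac12\sum_jp^jE^j\cdot(v^j\otimes v^j+\Gamma^j)+O\Big(\Delta^{-3}\big(\max_j|v^j|+\sqrt h\big)^3\Big).
\]
Subtracting the same expansion of $\Psi(v-\eta,0)$, we find
\[
\Xi=\langle\eta\rangle-\langle v\rangle\langle\eta\rangle+\tfrac12\langle\eta\rangle^2+\tfrac12\sum_jp^jE^j\cdot\big(\Gamma^j-\eta^j\otimes\eta^j+2v^j\otimes\eta^j\big)+O(\Delta^{-3}R^3),
\]
where $R=\sqrt h+\max_j(|v^j|+|\eta^j|)$.

Take the expectation given $\mathcal G_{t_k}$, $Y_k$ and $I_k$.
\begin{itemize}
\item The variables $\eta^j$ and $\Gamma^j-\eta^j\otimes\eta^j$ are centered.
\item The mean of $v^j\otimes\eta^l$ is $O(h^{3/2})$ for all $j,l$. Indeed, $G_k$ is independent and centered, and $W^0$ is orthogonal to $w^l$, so only the drifts contribute.
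\item The $\eta^j$ are orthogonal, so the mean of $\langle\eta\rangle^2$ is at most $Ch\Delta^{-2}\sum_j(p^j)^2$.
\item The $v^j$ and $\eta^j$ are sub-Gaussian at scale $\sqrt h$, so the mean of $R^3$ is at most $C(h\log(2M))^{3/2}$.
\end{itemize}
By \eqref{eq:param} and \eqref{eq:rho},
\[
\sum_j(p^j)^2\le\max_jp^j\le\frac{C\Delta^4}{m_k(Y_k)},\qquad h^{1/2}\Delta^{-3}\log^{3/2}(2M)\le C\Delta^2.
\]
We conclude that
\[
\E\,\Xi\le Ch\,\E\int\frac{\Delta^2}{m_k}\,q_k+Ch\Delta^2.
\]

\emph{Step 4: conclusion.} The function $\phi=\Delta^2/m_k$ lies in $[0,1]$, and $\int\phi\,m_k=\Delta^2$. By \eqref{eq:entropy} and \eqref{eq:dp},
\[
\E H_{k+1}\le(1+Ch)\,\E H_k+Ch\Delta^2.
\]
Hence $\E H_k\le C\Delta^2$ for all $k$. Finally, the law of $(I_k,Y_k)$ has density $p^j_k(y)q_k(y)$. Its relative entropy with respect to $p^j_k(y)m_k(y)=\rho(y-x^j_k)/M$ is $H_k$. Pinsker's inequality gives $\theta_k^2\le2H_k$. The bound on $|Y_k-x^{I_k}_k|^2$ follows from \eqref{eq:entropy}, applied to $\phi(j,y)=|y-x^j_k|^2/n$, and \eqref{eq:rho}.
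\end{proof}

\section{Proof of Theorem \ref{thm:main}(i)}\label{sec:proof}
Throughout this section we fix a profile $\ba$ with states $X^1,\dots,X^N$, and we write $\xi=\xi^{\ba}$ and $\PP=\PP^{\ba}$. All mean field objects are defined on the base $(\Omega,\mathcal F,\FF,\PP)$. Given indices $I_0,\dots,I_K$, we put $I(t)=I_k$ for $t\in[t_k,t_{k+1})$ and $I(T)=I_K$. We also put $h_k=h$ for $k<K$ and $h_K=1$.

\subsection{The representative player imitates the $N$ players}
\begin{proposition}\label{prop:forward}
There is a consistent pair $(\hat\alpha,\hat\xi)$ satisfying \eqref{eq:main}.
\end{proposition}

\begin{proof}
The players form a crowd with $M=N$, so $\Delta=N^{-1/(n+4)}$. Let $\gamma^*$ be its record. From $U$ we extract a variable $\zeta$ with density $\rho$ and uniform variables $U_0,\dots,U_K$, all independent. Using $U_k$, draw $I_k$ with probabilities $p^j_k(\tilde X_{t_k}+\zeta)$, where
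\[
\hat\alpha_t=\alpha^{I(t)}_t,\qquad\check X_t=X^{I(t)}_t,\qquad\tilde X_t=X_0+\int_0^tc_s(\check X_s,\hat\alpha_s,\xi_s)\bullet dW_s.
\]
This is a recursive definition, and $\hat\alpha$ is a control.

For frozen $\omega$, the integral of $\sigma_t(X^j_t,\alpha^j_t,\xi_t)$ against $W$ over $[t_k,t_{k+1}]$ has law $\mathcal N(0,\Gamma^j_k)$. It is independent of the past. Thus $(\tilde X_{t_k}+\zeta,I_k)_k$ is the imitation chain of $\gamma^*(\omega)$. We have $\E|\zeta|\le C\Delta$, and within a time step both $\tilde X$ and $\check X$ move by $O(\sqrt h)$ in $L^2$. Lemma~\ref{lem:chain} therefore gives
\[
\E\|\tilde X-\check X\|\le C\Delta.
\]

Let $\hat\xi$ be the flow consistent with $\hat\alpha$, and let $\hat X=X^{\hat\alpha,\hat\xi}$. If $I_k$ were uniform for frozen $\omega$, the law of $(\check X_t,\hat\alpha_t)$ would be $\xi_t$. Hence, for $t$ in the $k$-th step (and for $t=T$, $k=K$),
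\[
\W(\hat\xi_t,\xi_t)\le\E^1|\hat X_t-\check X_t|+C\theta_k(\gamma^*).
\]
Lemmas~\ref{lem:stab}(ii) and~\ref{lem:chain} give $\E[\|\hat X-\check X\|+\dd(\hat\xi,\xi)]\le C\Delta$. So $J^{\hat\xi}(\hat\alpha)$ is within $C\Delta$ of $\E[\mathcal C(\check X,\hat\alpha,\xi)]$. The latter differs from $\frac1N\sum_iJ^i(\ba)$ by at most $L\sum_kh_k\E\theta_k(\gamma^*)\le C\Delta$.
\end{proof}

\subsection{The $N$ players imitate the representative player}
We first simplify the cost of a deviation. For a strategy $\beta$ of player $i$, let $X^{i,\beta}$ solve $dX_t=c_t(X_t,\beta_t,\xi_t)\bullet dW^i_t$ starting from $X^i_0$, with the flow $\xi$ left unchanged. Set
\[
Z^{i,\beta}=\mathcal E\Big(\lambda\int_0^\cdot\big(\pi_t(X^{i,\beta}_t,\beta_t)-\pi_t(X^i_t,\alpha^i_t)\big)\cdot dB^i_t\Big).
\]

\begin{lemma}\label{lem:frozen}
We have $\big|J^i(\beta,\ba^{-i})-\E\big[Z^{i,\beta}_T\,\mathcal C(X^{i,\beta},\beta,\xi)\big]\big|\le C(1+\lambda)N^{-1/2}$.
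\end{lemma}

\begin{proof}
Let $\bar X^j$ and $\bar\xi$ be the states and the flow of the profile $(\beta,\ba^{-i})$. Then
\[
\W(\bar\xi_t,\xi_t)\le\frac CN+\frac1N\sum_{j\ne i}|\bar X^j_t-X^j_t|.
\]
Under $\QQ=Z^{i,\beta}_T\PP$, the processes $W^0,\dots,W^N$ are still independent Brownian motions. By Gronwall's lemma, the second moments under $\QQ$ of
\[
\dd(\bar\xi,\xi),\qquad\sup_t|\bar X^i_t-X^{i,\beta}_t|,\qquad\sup_t|\bar X^j_t-X^j_t|\quad(j\ne i)
\]
are at most $C/N^2$. Comparing the drifts of the $N$ signals, we see that $\QQ$ has relative entropy at most $C\lambda^2/N$ with respect to $\PP^{(\beta,\ba^{-i})}$. The costs are bounded and Lipschitz, so Pinsker's inequality concludes the proof.
\end{proof}

The next proposition is the core of the argument. It says that, on average, the $N$ players can do as well as a representative player whose noise is independent of the common information.

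\begin{proposition}\label{prop:reverse}
Under \eqref{eq:lambda}, for every control $\beta$ on $\Omega\times\Omega'$,
\[
\frac1N\sum_{i=1}^N\inf_{\beta'}J^i(\beta',\ba^{-i})\le J^\xi(\beta)+CN^{-\frac1{n+17}}.
\]
\end{proposition}

\begin{proof}
Take $M=\lceil N^{(n+4)/(n+17)}\rceil$ in \eqref{eq:param}, so that $\Delta\le N^{-1/(n+17)}\le2\Delta$.

\emph{Step 1: the crowd and its rounded record.} On $\Omega\times(\Omega')^M$, let $(\mathsf X^j,\beta^j)$ be the copy of $(X^{\beta,\xi},\beta)$ that uses the $j$-th private factor. These copies form a crowd, with $\sigma^j_t=\sigma_t(\mathsf X^j_t,\beta^j_t,\xi_t)$. We append to its record $\gamma^*$ the costs
\[
F^j_k=\int_{t_k}^{t_{k+1}}f_t(\mathsf X^j_t,\beta^j_t,\xi_t)\,dt\quad(k<K),\qquad F^j_K=g(\mathsf X^j_T,\mu_T).
\]
We round $\gamma^*$ to a record $\bar\gamma$, whose entries carry a bar. Positions and shifts are rounded to a grid of $\T^n$ with mesh of order $h^8$. Costs are rounded toward zero to multiples of $h^8$. Each matrix is rounded entrywise to multiples of $h^8$ and then increased by $nh^8\,\mathrm{Id}$. Thus every entry changes by at most $Ch^8$, and $\bar\Gamma^j_k\ge\Gamma^j_k$. The record $\bar\gamma$ takes values in a finite deterministic set $\mathcal R$ of records, with costs $|F^j_k|\le Lh_k$ and
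\begin{equation}\label{eq:card}
\log|\mathcal R|\le CMK\log(2/\Delta).
\end{equation}

\emph{Step 2: the deviations.} Enlarge the space with independent variables $\zeta^i$ of density $\rho$, uniform variables $U^i_k$ and standard Gaussian vectors $G^i_k$, for $i\le N$. Let $(\mathcal H_t)$ be the filtration of $\Omega\times(\Omega')^M$, enlarged by revealing $(\zeta^i,U^i_0)_i$ at time $0$ and $(G^i_k,U^i_{k+1})_i$ at time $t_{k+1}$.

Put $Y^i_0=X^i_0+\zeta^i$. Using $U^i_k$, draw $I^i_k$ with the probabilities $p^j_k(Y^i_k)$ of the record $\bar\gamma$. With $j=I^i_k$, set
\begin{equation}\label{eq:Y}
Y^i_{k+1}=Y^i_k+\bar s^j_k+\int_{t_k}^{t_{k+1}}\sigma^j_t\,dW^i_t+(\bar\Gamma^j_k-\Gamma^j_k)^{1/2}G^i_k.
\end{equation}
The pair $(Y^i_k,I^i_k)$ is $\mathcal H_{t_k}$-measurable. Player $i$ deviates to
\[
\tilde\beta^i_t=\beta^{I^i(t)}_t.
\]
When all the factors other than $\Omega$ are frozen, $\tilde\beta^i$ is a strategy. We apply Lemma~\ref{lem:frozen} to it and integrate over the frozen factors. With $Z^i=Z^{i,\tilde\beta^i}$, and using \eqref{eq:lambda}, we obtain
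\begin{equation}\label{eq:dev}
\inf_{\beta'}J^i(\beta',\ba^{-i})\le\E\big[Z^i_T\,\mathcal C(X^{i,\tilde\beta^i},\tilde\beta^i,\xi)\big]+C\Delta.
\end{equation}

Call a measure \emph{tilted} if its density is $\mathcal E(\sum_i\int\vartheta^i\cdot dB^i)_T$ for some bounded $(\mathcal H_t)$-progressive $\vartheta^i$. Under a tilted measure, the law on $\mathcal H_0$ is unchanged. The processes $W^0,\dots,W^N$ and the private noises of the crowd remain independent Brownian motions. Moreover, the density process at time $t_{k+1}$ does not involve the variables $(G^i_k,U^i_{k+1})_i$. So these keep their law and are independent of all the other information available at $t_{k+1}$.

\emph{Step 3: reduction to a function of the chain.} We work under the tilted measure $Z^i_T\PP$. Let
\[
\check X_t=\mathsf X^{I^i(t)}_t,\qquad\tilde X_t=X^i_0+\int_0^tc_s(\check X_s,\tilde\beta^i_s,\xi_s)\bullet dW^i_s.
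\]
By \eqref{eq:Y},
\[
\max_k|Y^i_k-\tilde X_{t_k}|\le|\zeta^i|+Ch^4\sum_k(1+|G^i_k|),
\]
and the right-hand side has mean at most $C\Delta$. Within a time step, $\tilde X$ and $\check X$ move by $O(\sqrt h)$ in $L^2$. Also, $\mathcal C(\check X,\tilde\beta^i,\xi)=\sum_kF^{I^i_k}_k$. Lemma~\ref{lem:stab}(i) therefore provides a constant $C_1$ such that
\begin{equation}\label{eq:psi}
\E\big[Z^i_T\,\mathcal C(X^{i,\tilde\beta^i},\tilde\beta^i,\xi)\big]\le\E\big[Z^i_T\,\psi_{\bar\gamma}(Y^i,I^i)\big]+C\Delta.
\end{equation}
Here, for a record $\gamma$ with positions $x^j_k$ and costs $F^j_k$,
\[
\psi_\gamma(Y,I)=\sum_{k\le K}F^{I_k}_k+C_1\Big(\sum_{k\le K}h_k|Y_k-x^{I_k}_k|^2\Big)^{1/2}.
\]
We have $|\psi_\gamma|\le C$. Put $V(\gamma)=\E_\gamma[\psi_\gamma(Y,I)]$.

\emph{Step 4: exact independence for a fixed record.} Fix a deterministic $\gamma\in\mathcal R$. In this step $s^j_k$ and $\Gamma^j_k$ denote its entries, while $\sigma^j$ is still the true volatility of the crowd. Define $(Y^{i,\gamma},I^{i,\gamma})$ as in Step 2, from the same variables but with the probabilities of $\gamma$, and with \eqref{eq:Y} replaced by the following rule. For $j=I^{i,\gamma}_k$, let
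\[
S^i_t=\int_{t_k}^t\mathbf 1\Big\{\int_{t_k}^u\sigma^j_r(\sigma^j_r)^\top dr\le\Gamma^j_k\Big\}\,\sigma^j_u\,dW^i_u,\qquad
\chi^i=S^i_{t_{k+1}}+\big(\Gamma^j_k-\langle S^i\rangle_{t_{k+1}}\big)^{1/2}G^i_k,
\]
and set $Y^{i,\gamma}_{k+1}=Y^{i,\gamma}_k+s^j_k+\chi^i$. The indicator ensures that $\langle S^i\rangle\le\Gamma^j_k$. On the event $\{\bar\gamma=\gamma\}$ it is always equal to $1$. By induction on $k$, it follows that
\begin{equation}\label{eq:agree}
(Y^{i,\gamma},I^{i,\gamma})=(Y^i,I^i)\quad\text{almost surely on }\{\bar\gamma=\gamma\}.
\end{equation}

We claim that, \emph{under every tilted measure, the $N$ sequences $(Y^{i,\gamma},I^{i,\gamma})$ are independent with law $\PP_\gamma$}. The initial values are independent with density $\mu_0*\rho$, and the indices are drawn with fresh uniform variables. It remains to identify the joint law of the $\chi^i$. Write $\Gamma(i)$ for the matrix $\Gamma^j_k$ with $j=I^{i,\gamma}_k$, and take $u_1,\dots,u_N\in\R^n$. Integrating out the $G^i_k$ gives
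\[
\E\Big[e^{\mathrm i\sum_iu_i\cdot\chi^i}\,\Big|\,\mathcal H_{t_k}\Big]
=e^{-\frac12\sum_iu_i\cdot\Gamma(i)u_i}\;
\E\Big[e^{\mathrm i\sum_iu_i\cdot S^i_{t_{k+1}}+\frac12\sum_iu_i\cdot\langle S^i\rangle_{t_{k+1}}u_i}\,\Big|\,\mathcal H_{t_k}\Big].
\]
The $S^i$ are driven by independent Brownian motions. So the last exponential is the terminal value of a bounded martingale that starts at $1$, and its conditional mean is $1$. Given $\mathcal H_{t_k}$, the $\chi^i$ are thus independent with laws $\mathcal N(0,\Gamma(i))$. This proves the claim.

\emph{Step 5: the union bound.} Let $\Lambda=\Delta^{-1/4}$, and let $\hat Z^i$ be $Z^i$ stopped when it reaches $\Lambda$. The integrand in $Z^i$ is bounded by $2\lambda$. Hence, by \eqref{eq:lambda},
\[
\E[(Z^i_T)^9]\le e^{144\lambda^2T}\le\Delta^{-1}.
\]
Optional stopping and Doob's inequality give
\begin{equation}\label{eq:trunc}
\E|Z^i_T-\hat Z^i_T|\le2\Lambda\,\PP\Big(\sup_tZ^i_t\ge\Lambda\Big)\le2\Lambda^{-8}\Delta^{-1}=2\Delta.
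\end{equation}
For $\gamma\in\mathcal R$ define
\[
Q^{i,\gamma}=\hat Z^i_T\,\psi_\gamma(Y^{i,\gamma},I^{i,\gamma})-V(\gamma).
\]
These variables are bounded by $\Lambda'=C\Lambda$. For every set $\mathcal I$ of players, $\prod_{i\in\mathcal I}\hat Z^i_T$ is the density of a tilted measure, because the $B^i$ are independent. By Step 4,
\[
\E\prod_{i\in\mathcal I}\hat Z^i_T\,\psi_\gamma(Y^{i,\gamma},I^{i,\gamma})=V(\gamma)^{|\mathcal I|}.
\]
Expanding the product, we deduce that $\E\prod_{i\in\mathcal I}Q^{i,\gamma}=0$ for every nonempty $\mathcal I$. We now argue as in Azuma \cite{Az}. By convexity, for $u>0$,
\[
\E\,e^{u\sum_iQ^{i,\gamma}}\le\E\prod_i\Big(\cosh(u\Lambda')+\frac{Q^{i,\gamma}}{\Lambda'}\sinh(u\Lambda')\Big)=\cosh^N(u\Lambda')\le e^{Nu^2\Lambda'^2/2}.
\]
Sum over $\gamma$, apply Jensen's inequality and optimize in $u$. With \eqref{eq:param} and \eqref{eq:card}, this gives
\[
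\E\max_{\gamma\in\mathcal R}\frac1N\sum_iQ^{i,\gamma}\le C\Lambda\sqrt{\frac{\log|\mathcal R|}N}
\le C\Delta^{-\frac14}\Big(\Delta^{17-4-\frac{41}4}\log\frac2\Delta\Big)^{1/2}\le C\Delta.
\]
The maximum dominates the value at $\gamma=\bar\gamma$. By \eqref{eq:agree} and \eqref{eq:trunc},
\begin{equation}\label{eq:union}
\frac1N\sum_i\E\big[Z^i_T\,\psi_{\bar\gamma}(Y^i,I^i)\big]\le\E\,V(\bar\gamma)+C\Delta.
\end{equation}

\emph{Step 6: back to the exact record.} Couple the imitation chains of $\bar\gamma$ and $\gamma^*$ by using the same $Y_0$, the same $G_k$, and a maximal coupling of the indices at each step. Square roots of the corresponding matrices differ by at most $Ch^4$. As long as the indices agree, the positions therefore differ by at most $Ch^4\sum_k(1+|G_k|)$, which has mean at most $Ch^3$. By \eqref{eq:rho}, the probabilities $(p^j_k)_j$ are $C/\Delta$-Lipschitz in total variation as functions of $y$ and of the positions $x^j_k$ in the maximum norm. So the probability that the indices ever disagree is at most $CKh^3/\Delta\le C\Delta$. It follows that
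\[
|V(\bar\gamma)-V(\gamma^*)|\le C\Delta.
\]
Finally, each member of the crowd has expected cost $J^\xi(\beta)$. By Lemma~\ref{lem:chain},
\[
\E\,V(\gamma^*)\le\E\Big[\frac1M\sum_{j,k}F^j_k+L\sum_kh_k\theta_k(\gamma^*)\Big]+C\Delta\le J^\xi(\beta)+C\Delta.
\]
Together with \eqref{eq:dev}, \eqref{eq:psi} and \eqref{eq:union}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $(\hat\alpha,\hat\xi)$ be given by Proposition~\ref{prop:forward}, and let $\beta$ be any control. Lemma~\ref{lem:stab}(i), applied with $X=X^{\beta,\hat\xi}$ and $\check X=\tilde X=X^{\beta,\xi}$, gives
\[
|J^{\hat\xi}(\beta)-J^\xi(\beta)|\le C\,\E\,\dd(\hat\xi,\xi)\le CN^{-\frac1{n+4}}.
\]
Using \eqref{eq:main}, the Nash property and Proposition~\ref{prop:reverse}, we conclude that
\[
J^{\hat\xi}(\hat\alpha)\le\frac1N\sum_iJ^i(\ba)+CN^{-\frac1{n+4}}
\le J^\xi(\beta)+\eps+CN^{-\frac1{n+17}}
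\le J^{\hat\xi}(\beta)+\eps+CN^{-\frac1{n+17}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The two inequalities follow from the two parts of Theorem~\ref{thm:main} and the triangle inequality. Since $\dd$ is bounded and $r_N$ decays algebraically, the first shows that (b) implies (a). Letting $N\to\infty$ in the second shows that (a) implies (b).
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{The exponents}
Take $b=\sigma=\sigma^0=f=0$, let $\mu_0$ be the Lebesgue measure, and let $g(x,\mu)=\W(\mu,\mu_0)$. Every profile is an exact NE, and every consistent pair has $\mu_T=\mu_0$ and cost $0$. A measure with $N$ atoms is at distance at least $cN^{-1/n}$ from $\mu_0$, because balls of radius $2cN^{-1/n}$ around its atoms cover at most half of the torus when $c$ is small. Hence both terms in \eqref{eq:main} are at least $cN^{-1/n}$. Theorem~\ref{thm:main}(i) therefore cannot hold with exponents larger than $1/n$, and our exponents are optimal to leading order as $n\to\infty$.

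In the same game with $A=[0,1]^\ell$, a constant action drawn uniformly from $A$ is an exact MFE. By the same covering argument, its flow is at distance at least $cN^{-1/(n+\ell)}$ from every $N$-player flow. For $\ell\ge17$, all the errors in both parts of Theorem~\ref{thm:main} are $O(N^{-1/(n+\ell)})$, and this two-sided rate is thus optimal.

\subsection{The monitoring threshold}
The classical trigger strategy shows that the order $\log N$ in \eqref{eq:lambda} cannot be improved. Take $T=d=1$, $A=[0,1]$, $b=\sigma=\sigma^0=g=0$, and
\[
f_t(x,a,\xi)=a-2\int a'\,\xi(dx',da'),\qquad\pi_t(x,a)=a.
\]
Comparing with the control $0$ shows that every $\eps$-MFE has $\E\int_0^1\alpha_t\,dt\le\eps$. Its cost is therefore at least $-\eps$.

Let $N\ge2$ and $\kappa=2\sqrt{\log N}$, and define
\[
\tau=1\wedge\inf\Big\{t:\min_j(O^j_t-\lambda t)\le-\kappa\Big\},\qquad\alpha^i_t=\mathbf 1_{\{t<\tau\}}.
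\]
Under any profile, the corresponding Brownian motions satisfy $\max_j\sup_t|B^j_t|<\kappa$ with probability at least $1-4/N$. On this event, the profile $\ba$ has $\tau=1$ and cost $-1$. If player $i$ deviates to $\beta$, then $O^i_\tau-\lambda\tau\ge-\kappa$ forces $\int_0^\tau(1-\beta_t)\,dt\le2\kappa/\lambda$ on this event. The deviator's cost is then at least
\[
\Big(1-\frac2N\Big)\Big(\tau-\frac{2\kappa}\lambda\Big)-2\,\frac{N-1}N\,\tau\ge-1-\frac{2\kappa}\lambda.
\]
So $\ba$ is a $(2\kappa/\lambda+C/N)$-NE with cost $-1+O(1/N)$. If $\lambda^2/\log N\to\infty$, these are asymptotically exact equilibria whose costs stay away from those of all asymptotically exact MFE.

\appendix
\section{Proof of Theorem \ref{thm:main}(ii)}\label{sec:converse}
We extend the base to $\Omega\times(\Omega')^N\times C([0,T];\R^d)^N$. The $j$-th private factor provides $X^j_0$ and $W^j$, and the last factor carries the signals with Wiener measure. Let $(\bar X^j,\alpha^j)$ be the copy of $(X^{\alpha,\xi},\alpha)$ on the $j$-th private factor, and let $\bar\xi$ be the empirical flow of these copies.

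Given $\omega$, the measure $\bar\xi_t$ is an empirical measure of $N$ independent samples from $\xi_t$. By \cite[Theorem~1]{FG}, for a law supported in a fixed compact subset of $\R^{n+\ell}$, the mean $\W$-error of such a sample is at most $Ce_N$. Its variance is at most $C/N$ by the Efron--Stein inequality. Hence
\[
\E\,\dd(\bar\xi,\xi)^2\le Ce_N^2.
\]

Fix $i$ and a strategy $\beta$, possibly equal to $\alpha^i$, and let $\QQ=\PP^{(\beta,\ba^{-i})}$. Its density is a stochastic exponential in the signals only. So the marginal on $\Omega\times(\Omega')^N$ is unchanged, and the $W^j$ remain Brownian motions. Let $X^j$ and $\xi^N$ be the states and the flow of $(\beta,\ba^{-i})$. Let $X'$ be the state of player $i$ under $\beta$ when the flow is replaced by $\xi$. Then
\[
\W(\xi^N_t,\xi_t)\le\W(\bar\xi_t,\xi_t)+\frac CN+\frac1N\sum_{j\ne i}|X^j_t-\bar X^j_t|,
\]
and Gronwall's lemma gives
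\[
\E^\QQ\Big[\dd(\xi^N,\xi)^2+\sup_t|X^i_t-X'_t|^2\Big]\le Ce_N^2.
\]
Thus $J^i(\beta,\ba^{-i})$ is within $Ce_N$ of $\E^\QQ[\mathcal C(X',\beta,\xi)]$. Taking $\beta=\alpha^i$ proves the estimates on the flow and the costs.

For the Nash property it remains to show that
\begin{equation}\label{eq:last}
\E^\QQ[\mathcal C(X',\beta,\xi)]\ge\inf_{\beta'}J^\xi(\beta'),
\end{equation}
where the infimum is over controls on $\Omega\times\Omega'$. Write $\QQ=\mathcal E(\int\vartheta\cdot dO)_T\,\PP^\circ$, with $\vartheta$ bounded and progressive. Approximating $\vartheta$ by bounded step processes approximates $\QQ$ in total variation. We may therefore assume that $\vartheta$ is a step process. The equation $dO_t=\vartheta_t\,dt+dB_t$ can then be solved step by step. This expresses $O$ as a nonanticipative function of the other factors and of an independent Brownian motion $B$. After freezing $B$ and the private factors $j\ne i$, the strategy $\beta$ becomes a control on $\Omega\times\Omega'$, and $X'$ is its state. Integrating over the frozen variables gives \eqref{eq:last}. Since $(\alpha,\xi)$ is an $\eps$-MFE, $\ba$ is an $(\eps+Ce_N)$-NE. \qed

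\begin{thebibliography}{99}
\bibitem{Az} K. Azuma. Weighted sums of certain dependent random variables. \emph{T\^ohoku Math. J.} 19 (1967).
\bibitem{BH} E. Bayraktar and H. Horikawa. Quantitative convergence rates for extended mean field games with volatility control. arXiv:2601.07028.
\bibitem{Bo} E. Bolthausen. Exact convergence rates in some martingale central limit theorems. \emph{Ann. Probab.} 10 (1982).
\bibitem{CDJS} P. Cardaliaguet, S. Daudin, J. Jackson and P. E. Souganidis. An algebraic convergence rate for the optimal control of McKean--Vlasov dynamics. \emph{SIAM J. Control Optim.} 61 (2023).
\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions. \emph{The Master Equation and the Convergence Problem in Mean Field Games}. Princeton University Press, 2019.
\bibitem{CDL} R. Carmona, F. Delarue and D. Lacker. Mean field games with common noise. \emph{Ann. Probab.} 44 (2016).
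\bibitem{CDJM} A. Cecchin, S. Daudin, J. Jackson and M. Martini. Quantitative convergence for mean field control with common noise and degenerate idiosyncratic noise. arXiv:2409.14053.
\bibitem{DDJ} S. Daudin, F. Delarue and J. Jackson. On the optimal rate for the convergence problem in mean field control. \emph{J. Funct. Anal.} 287 (2024).
\bibitem{Dj} M. F. Djete. Mean field games of controls: on the convergence of Nash equilibria. \emph{Ann. Appl. Probab.} 33 (2023).
\bibitem{Dj2} M. F. Djete. Large population games with interactions through controls and common noise: convergence results and equivalence between open-loop and closed-loop controls. arXiv:2108.02992.
\bibitem{Dw} C. Dwork, V. Feldman, M. Hardt, T. Pitassi, O. Reingold and A. Roth. Generalization in adaptive data analysis and holdout reuse. \emph{Adv. Neural Inf. Process. Syst.} 28 (2015).
\bibitem{Fi} M. Fischer. On the connection between symmetric $N$-player games and mean field games. \emph{Ann. Appl. Probab.} 27 (2017).
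\bibitem{FG} N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162 (2015).
\bibitem{FLP} D. Fudenberg, D. Levine and W. Pesendorfer. When are nonanonymous players negligible? \emph{J. Econom. Theory} 79 (1998).
\bibitem{HMC} M. Huang, R. P. Malham\'e and P. E. Caines. Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle. \emph{Commun. Inf. Syst.} 6 (2006).
\bibitem{IZ} M. \.{I}\c{s}eri and J. Zhang. Set values for mean field games. arXiv:2107.01661.
\bibitem{JW} P.-E. Jabin and Z. Wang. Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels. \emph{Invent. Math.} 214 (2018).
\bibitem{JM} J. Jackson and A. R. M\'esz\'aros. Quantitative convergence for displacement monotone mean field games of controls. arXiv:2507.17014.
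\bibitem{JT} J. Jackson and L. Tangpi. Quantitative convergence for displacement monotone mean field games with controlled volatility. arXiv:2304.04543.
\bibitem{Kr} N. V. Krylov. On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients. \emph{Probab. Theory Related Fields} 117 (2000).
\bibitem{La16} D. Lacker. A general characterization of the mean field limit for stochastic differential games. \emph{Probab. Theory Related Fields} 165 (2016).
\bibitem{La20} D. Lacker. On the convergence of closed-loop Nash equilibria to the mean field game limit. \emph{Ann. Appl. Probab.} 30 (2020).
\bibitem{LLF} D. Lacker and L. Le Flem. Closed-loop convergence for mean field games with common noise. \emph{Ann. Appl. Probab.} 33 (2023).
\bibitem{LL} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.} 2 (2007).
\bibitem{LT} M. Lauri\`ere and L. Tangpi. Convergence of large population games to mean field games with interaction through the controls. \emph{SIAM J. Math. Anal.} 54 (2022).
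\bibitem{MZZ} C. Mou, J. Zhang and J. Zhou. Second-order monotonicity conditions and mean field games with volatility control. arXiv:2503.10097.
\bibitem{Mu} S. Munoz. The optimal rate of convergence in mean field control via recoupled shadow flows. arXiv:2607.11062.
\bibitem{PT} D. Possama\"i and L. Tangpi. Non-asymptotic convergence rates for mean-field games: weak formulation and McKean--Vlasov BSDEs. arXiv:2105.00484.
\bibitem{Sa} Y. Sannikov. Games with imperfectly observable actions in continuous time. \emph{Econometrica} 75 (2007).
\end{thebibliography}

\end{document}
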